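\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Tr}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Klein-Gordon equation with even nonlinearity]
{Scattering for the Klein-Gordon equation with even power nonlinearity below the exponent $1+2/d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small real solutions of the Klein-Gordon equation with the nonlinearity $|u|^p$ and compactly supported data. For general nonlinearities of order $p$, the short range theory stops at $p=1+2/d$. We show that for $|u|^p$ the critical power in dimensions one and two is $1+1/d$. Above it, all small solutions decay at the linear rate and scatter in the energy space. At or below it, no nonzero solution has the same asymptotic behavior. We also prove scattering for $p>22/15$ in three dimensions and for $p>13/9$ in four dimensions. Both powers are smaller than $1+2/d$.
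\end{abstract}

\maketitle

\section{Introduction}

We consider the large time behavior of real solutions to
\begin{equation}\label{E:KG}
(\square+1)u=|u|^p,\qquad (t,x)\in\R^{1+d},
\end{equation}
where $\square=\partial_t^2-\Delta_x$ and $p>1$. A nonzero real constant in front of $|u|^p$ can be removed by scaling $u$. Our aim is to determine the powers for which small localized solutions behave like free waves.

Free waves decay like $t^{-d/2}$, so $|u|^{p-1}$ is integrable in time when $p>1+2/d$. In this range and for $d\le3$, Lindblad and Sogge \cite{LS} proved small data global existence, and Georgiev and Lucente \cite{GL} proved pointwise decay for \eqref{E:KG}. Hayashi and Naumkin \cite{HN1,HN2} constructed scattering operators for power nonlinearities when $p>1+2/d$, $d\le2$, and when $p>1+4/(d+2)$, $d\ge3$. Sasaki \cite{Sa} recently reached every $p>5/3$ for $|u|^{p-1}u$ in three dimensions. The exponent $1+2/d$ cannot be lowered in general. The nonlinearity $|u|^{p-1}u$ is long range for $p\le1+2/d$ (see \cite{G,Mat}), and Keel and Tao \cite{KT} found nonlinearities of such orders for which small solutions blow up.

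Much less is known about \eqref{E:KG} when $p\le1+2/d$. For the polynomial $u^2$, the method of normal forms \cite{Sh} applies. It gives scattering for $d=2$ \cite{OTT}, while for $d=1$ Delort \cite{D} found a logarithmic phase correction. Masaki and Segata \cite[Remark 2.5]{MS2} observed that $|u|^{5/3}$ has no resonant part in the three dimensional final value problem. To our knowledge, scattering for \eqref{E:KG} has not been proved for any $p<1+2/d$. The obstacle is that $|u|^p$ is not smooth and contains infinitely many harmonics. The equation linearized around a solution has a potential that is rough and not integrable in time, and its harmonics resonate with high frequencies.

\subsection{Main results}
Fix $R>0$ and put $t_0=R+1$. We prescribe
\begin{equation}\label{E:data}
(u,\partial_tu)|_{t=t_0}=(u_0,u_1)\in H^3\times H^2,\qquad u_0=u_1=0\ \text{ for }|x|\ge R.
\end{equation}
By a global solution we mean a locally bounded real solution in the class $C([t_0,\infty);H^2)\cap C^1([t_0,\infty);H^1)$. It is unique and is supported in $|x|\le t-1$. Let
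\[
\HH=\{y=(y_0,y')\in\R^{1+d}: y_0=\sqrt{1+|y'|^2}\}
\]
be the hyperbolic space with its Riemannian measure $dy$. We write
\[
\tau=\sqrt{t^2-|x|^2},\qquad (t,x)=\tau y,\qquad v(\tau,y)=\tau^{d/2}u(\tau y),
\]
and denote $\partial_\tau v$ by $v'$. Set $\bar d=\min\{d,3\}$ and
\[
p_1=2,\qquad p_2=\tfrac32,\qquad p_3=\tfrac{22}{15},\qquad p_4=\tfrac{13}9 .
\]

\begin{theorem}\label{T:main}
Let $1\le d\le4$ and $p>p_d$. There is $\varepsilon_0=\varepsilon_0(d,p,R)>0$ such that, if $\varepsilon=\|u_0\|_{H^3}+\|u_1\|_{H^2}\le\varepsilon_0$, then \eqref{E:KG}, \eqref{E:data} has a global solution with the following properties.
\begin{enumerate}
\item[(i)] $|u(t,x)|\lesssim\varepsilon\tau^{-\bar d/2}$ and $\sup_{\tau\ge t_0}\|v(\tau)\|_{H^1(\HH)}\lesssim\varepsilon$.
\item[(ii)] $e^{i\tau}(v+iv')$ converges in $L^2(\HH)$ to a function $A$ as $\tau\to\infty$.
\item[(iii)] There is a finite energy solution $u_+$ of $(\square+1)u_+=0$ such that
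\[
\|u(t)-u_+(t)\|_{H^1(\R^d)}+\|\partial_tu(t)-\partial_tu_+(t)\|_{L^2(\R^d)}\to0\quad(t\to\infty).
\]
\end{enumerate}
\end{theorem}

We have $p_d<1+2/d$ in all four dimensions, and $p_d=1+1/d$ for $d=1,2$. The next theorem shows that Theorem \ref{T:main} is optimal for $d=1,2$.

\begin{theorem}\label{T:non}
Let $d\ge1$ and $1<p\le1+1/d$. Suppose that a global solution of \eqref{E:KG}, \eqref{E:data} satisfies \textup{(ii)} and
\[
\sup_{\tau\ge t_0}\big(\|v(\tau)\|_{L^\infty(\HH)}+\|v(\tau)\|_{H^1(\HH)}\big)<\infty .
\]
Then $u\equiv0$.
\end{theorem}

\begin{remark}
For $d=3,4$ we leave the range $1+1/d<p\le p_d$ open. For $d=4$ the pointwise rate in (i) is slower than the linear one, but the theorem covers every $p>1+2/d=3/2$, whereas \cite{HN1} requires $p>5/3$. Theorem \ref{T:non} excludes solutions with the bounds and asymptotics of Theorem \ref{T:main}. It makes no claim about solutions that are only assumed to satisfy (iii).
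\end{remark}

\begin{remark}
Several tools in the proof are known. The use of hyperboloids goes back to Klainerman \cite{K}. Expanding a non-polynomial nonlinearity in a Fourier series and removing the non-resonant harmonics by a corrector is the method of \cite{MS1,MS2,MSU}; see \cite{Se} for an application to an initial value problem. We measure profiles in the space $V^2$ of \cite{KoT,HHK}. The treatment of the zeros of $u$ uses an argument from the theory of superposition operators \cite{BM,BLS}. The main new ingredient is Proposition \ref{P:res}.
\end{remark}

The paper proceeds as follows. Section \ref{S:obs} explains where the exponent $1+1/d$ comes from. Section \ref{S:red} reduces the problem to an estimate on dyadic time intervals. That estimate is proved in Sections \ref{S:res} and \ref{S:key}, and the proofs of the theorems are completed in Section \ref{S:end}. The appendix contains the composition estimates.

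\section{Resonances of an even nonlinearity}\label{S:obs}

\subsection{Hyperbolic coordinates}
Put $F(u)=|u|^p$ and $\alpha=d(p-1)/2$. Equation \eqref{E:KG} becomes
\begin{equation}\label{E:v}
v''+v+\tau^{-2}Lv=\tau^{-\alpha}F(v),\qquad L=-\Delta_{\HH}-\tfrac{d(d-2)}4\ge\tfrac14 .
\end{equation}
On the support of $u$ we have $t\le\tau^2$, that is, $y_0\le\tau$. From now on, function spaces are over $\HH$ unless we say otherwise. We write $\|\cdot\|$ and $\jb{\cdot,\cdot}$ for the norm and the inner product of $L^2$, and $\jb n=1+|n|$. Let $\Lambda=\sqrt L$, so that $H^m$ is the domain of $\Lambda^m$. For $\lambda=1,2,4,\dots$ let $P_\lambda=\mathbf 1_{[\lambda/2,\lambda)}(\Lambda)$. Then $\|P_\lambda\|_{L^2\to L^\infty}\lesssim\lambda^{d/2}$. Finally,
\[
\omega(\tau,\xi)=\sqrt{1+\xi^2/\tau^2},\qquad \Omega(\tau,\xi)=\tau-\int_\tau^\infty(\omega(\tau_1,\xi)-1)\,d\tau_1 .
\]

\subsection{Expansion of the nonlinearity}
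For $w=|w|e^{i\vartheta}\in\mathbb C$ put
\[
G_n(w)=|w|^pe^{in\vartheta},\qquad g_k(w)=|w|^{p-1}e^{ik\vartheta}.
\]
A dot denotes the derivative with respect to $\Im w$. Then
\begin{equation}\label{E:Gdot}
\dot G_n=\tfrac i2\{(n-p)g_{n+1}+(n+p)g_{n-1}\}.
\end{equation}
Since $F$ is even,
\begin{equation}\label{E:Four}
F(\Re w)=\sum_{n\text{ even}}c_nG_n(w),\qquad F'(\Re w)=\sum_{k\text{ odd}}\tilde c_kg_k(w),
\end{equation}
where $c_n=c_{-n}$ are the Fourier coefficients of $|\cos\vartheta|^p$. The identity $\cos\vartheta\,\partial_\vartheta|\cos\vartheta|^p=-p\sin\vartheta|\cos\vartheta|^p$ gives
\begin{equation}\label{E:rec}
(n+p)c_n=(p+2-n)c_{n-2}.
\end{equation}
Hence $|c_n|\lesssim\jb n^{-p-1}$, and differentiation gives $|\tilde c_k|\lesssim|k|^{-p}$. Sums over $n$ always run over even integers.

Suppose that
\begin{equation}\label{E:w}
w'=-iw+i\varphi,\qquad \varphi=\tau^{-\alpha}F(\Re w)+\varphi_1,
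\end{equation}
with $\varphi_1$ real. Then
\begin{equation}\label{E:Gn}
\partial_\tau G_n(w)=-inG_n(w)+\dot G_n(w)\varphi .
\end{equation}
The harmonic $n=1$ is absent, so we can define $Q=\sum_n\frac{c_n}{i(1-n)}G_n$. It satisfies $|Q(w)|\lesssim|w|^p$, $|\dot Q(w)|\lesssim|w|^{p-1}$ and
\begin{equation}\label{E:NF}
\partial_\tau\big[e^{i\tau}(w-i\tau^{-\alpha}Q(w))\big]
=ie^{i\tau}\big\{\varphi_1-\tau^{-\alpha}\dot Q(w)\varphi+\alpha\tau^{-\alpha-1}Q(w)\big\}.
\end{equation}
The leading nonlinear term on the right is $-i\tau^{-2\alpha}e^{i\tau}\dot Q(w)F(\Re w)$. Its average does not vanish.

\begin{lemma}\label{L:K}
For $z\in\mathbb C$,
\[
\frac1{2\pi}\int_0^{2\pi}e^{i\tau}\dot Q(e^{-i\tau}z)F(\Re (e^{-i\tau}z))\,d\tau=-K_p|z|^{2p-2}z,
\]
where $K_p=p\sum_nc_n^2/(1-n^2)>0$.
\end{lemma}

\begin{proof}
By \eqref{E:Gdot} and \eqref{E:rec}, the coefficient of $|z|^{2p-2}z$ is
\[
\sum_n\frac{(n-p)c_n^2+(n+p)c_nc_{n-2}}{2(1-n)}
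=\sum_n\frac{(n-p)c_n^2}2\Big(\frac1{1-n}+\frac1{1+n}\Big)=-K_p .
\]
Positivity follows from $|c_n|<c_0$ for $n\neq0$ and $\sum_{n\ne0}(n^2-1)^{-1}=1$.
\end{proof}

\subsection{Parametric resonance}
The following heuristics are not used in the proofs. By \eqref{E:NF}, the slowly varying part of $v$ needs $2\alpha>1$, which is $p>1+1/d$. A mode with $\Lambda\approx\xi$ oscillates with frequency $\omega(\tau,\xi)$ in the potential $\tau^{-\alpha}F'(v)$. This potential contains the odd frequencies $k$, so the mode is amplified whenever $2\omega$ passes through $3,5,7,\dots$. The same effect is familiar in cosmology \cite{KLS}. Since $\omega$ drifts, a passage at time $\tau$ lasts about $\tau^{1/2}$ and changes the amplitude by a relative amount $\tau^{1/2-\alpha}$. Thus the high frequencies also need $2\alpha>1$. We must obtain this gain for a potential that is not smooth at the zeros of the solution.

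\section{Reduction to an estimate on dyadic intervals}\label{S:red}

In Sections \ref{S:red}--\ref{S:key} we assume $d\le4$ and $p>p_d$. Put
\[
q=2+\tfrac4d,\quad\gamma=\tfrac2{d+2},\quad\theta=\tfrac1{q'}=\tfrac{1+\gamma}2,\quad
\beta=\tfrac{\bar d}2(p-1),\quad\beta_d=\tfrac{\bar d}2(p_d-1).
\]
Thus $\beta_d=\frac12,\frac12,\frac7{10},\frac23$ for $d=1,2,3,4$, and $\beta>\beta_d$. Fix $0<\delta<1/100$ with $8\delta\le\beta-\beta_d$, and set
\[
s=\tfrac32+\delta,\quad s_1=\tfrac32+\tfrac\delta2,\quad\sigma=\tfrac32-\delta,\quad\sigma_0=\min\{p,\tfrac32\}-\delta .
\]
One checks in each dimension that $\gamma<p-1$, $\sigma\gamma<1$, and
\begin{equation}\label{E:num}
\tfrac12+s-\sigma_0\le\beta_d+2\delta,\qquad
\kappa^{\theta-\sigma\gamma}T^{\bar d\gamma/2}\le T^{\beta_d+\delta}\quad(1\le\kappa\le T).
\end{equation}

\subsection{The linear equation}
Let $E(\tau,\xi)$ be the solution of $E''+\omega^2E=0$ with $e^{i\tau}(E,E')\to(1,-i)$ as $\tau\to\infty$. We have $\int_\tau^\infty\omega^{-1/2}|(\omega^{-1/2})''|\lesssim\tau^{-1}$. Hence the Liouville--Green approximation \cite[Chapter 6]{O} gives, uniformly in $\xi\ge0$ and $\tau\ge1$,
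\begin{equation}\label{E:WKB}
E=\omega^{-1/2}\big(e^{-i\Omega}+O(\tau^{-1})\big),\qquad
E'=-i\omega^{1/2}\big(e^{-i\Omega}+O(\tau^{-1})\big).
\end{equation}
We also write $E$ and $\omega$ for the operators $E(\tau,\Lambda)$ and $\omega(\tau,\Lambda)$. The \emph{profile} of a solution of \eqref{E:v} is $f=i(\bar Ev'-\bar E'v)$. Since $\bar EE'-\bar E'E=-2i$,
\begin{equation}\label{E:f}
v=\Re(Ef),\qquad v'=\Re(E'f),\qquad f'=i\tau^{-\alpha}\bar EF(v).
\end{equation}

For $\phi\in C_c^\infty(\HH)$ consider the free wave
\[
U[\phi](t,x)=(2\pi)^{-d/2}e^{id\pi/4}\int_{\HH}e^{-i(tz_0-x\cdot z')}\phi(z)\,dz .
\]
The function $V=\tau^{d/2}U[\phi](\tau y)$ decays rapidly in $y$ and solves $V''+\omega^2V=0$. By stationary phase, $e^{i\tau}(V,V')\to(\phi,-i\phi)$ in $L^2$. Hence $V=E\phi$. Strichartz' inequality \cite{St} states that $\|U[\phi]\|_{L^q(\R^{1+d})}\lesssim\|\phi\|$. Since $dt\,dx=\tau^dd\tau\,dy$, it follows that
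\begin{equation}\label{E:Str}
\|E\phi\|_{L^q([T,2T]\times\HH)}\lesssim T^{d\gamma/2}\|\phi\|,\qquad T\ge1 .
\end{equation}

\subsection{Function spaces}
For an interval $I$ let
\[
\|a\|_{V^2(I)}=\sup_I\|a\|+\sup_{\tau_0<\dots<\tau_m}\Big(\sum_j\|a(\tau_{j+1})-a(\tau_j)\|^2\Big)^{1/2}.
\]
An \emph{atom} is a step function $b=\sum_i\mathbf 1_{J_i}b_i$ with disjoint intervals $J_i\subset I$ and $\sum_i\|b_i\|^2\le1$. We put
\[
\|N\|_{\NN}=\sup_{b\text{ atom}}\Big|\int_I\jb{N,b}\,d\tau\Big|=\sup_{\{J_i\}}\Big(\sum_i\Big\|\int_{J_i}N\,d\tau\Big\|^2\Big)^{1/2}.
\]
So $\|a'\|_\NN$ is the $2$-variation of $a$. For $I\subset[T,2T]$ and a $C^1$ family $m(\tau)$ of bounded operators, we have
\begin{gather}
\|N\|_\NN\le\int_I\|N\|,\qquad\|B'\|_\NN^2\le2\sup_I\|B\|\int_I\|B'\|,\label{E:N1}\\
\|mN\|_\NN\le\Big(\sup_I\|m\|+\int_I\|m'\|\Big)\|N\|_\NN,\label{E:N2}\\
\|\bar EN\|_\NN\lesssim T^{d\gamma/2+\theta}\|N\|_{L^\infty(I;L^{q'})}.\label{E:N3}
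\end{gather}
The first line is immediate. For \eqref{E:N2}, write $m(\tau)^*b$ as a superposition of atoms by integrating $m'$. For \eqref{E:N3}, apply \eqref{E:Str} to each step of $b$ and use $q\ge2$.

\subsection{The key estimate}
\begin{proposition}\label{P:key}
Let $T\ge2$ be dyadic, $I\subset[T,2T]$ a compact interval and $0<\eta\le1$. Let $v\in C(I;H^{9/4})\cap C^1(I;H^{5/4})$ solve \eqref{E:v}, and assume that
\begin{equation}\label{E:boot}
\|P_\lambda f\|_{V^2(I)}\le\eta\lambda^{-s}\quad\text{for all }\lambda.
\end{equation}
Then $\|P_\lambda f'\|_\NN\lesssim\eta^pT^{-\delta}\lambda^{-s}$ for all $\lambda$.
\end{proposition}

Under \eqref{E:boot}, the bounds \eqref{E:WKB} give
\[
\|P_\lambda v\|\lesssim\eta\lambda^{-s}\min\{1,(T/\lambda)^{1/2}\},\qquad
\|P_\lambda v'\|\lesssim\eta\lambda^{-s}\max\{1,(\lambda/T)^{1/2}\}.
\]
Put $M=\eta T^{(d-\bar d)/2}$. Then $T^{-\alpha}M^{p-1}=\eta^{p-1}T^{-\beta}$. Summing over $\lambda$, we see that both $w=v$ and $w=P_{\le T}(v+iv')$ satisfy
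\begin{equation}\label{E:size}
\|w\|_{L^\infty}\lesssim M,\qquad\|w\|_{H^{s_1}}\lesssim\eta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main} \textup{(i), (ii)}, assuming Proposition \ref{P:key}]
Since $p>5/4$, we have $\|F(u)\|_{H^{5/4}}\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_{H^{5/4}}$ on Euclidean space \cite[Chapter 5]{RS}, and on $\HH$ by localization. Hence \eqref{E:KG} and \eqref{E:v} have local solutions in $H^{9/4}\times H^{5/4}$, which continue as long as they are bounded.

For small $\varepsilon$, the solution $u$ exists on $[t_0,t_0+1]$. By the equation, it is $O(\varepsilon)$ in the space-time norm $H^{9/4}$ on that strip. Let $\chi(t)$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $t\le t_0$ and $\chi=1$ for $t\ge t_0+1$. Then $\chi u$ solves \eqref{E:KG} with an additional source. This source is $O(\varepsilon)$ in $H^{5/4}(\R^{1+d})$ and is supported in a fixed compact subset of $\{\tau>1\}$. Solve the corresponding version of \eqref{E:v} with zero data at $\tau=1$, up to a dyadic time $T_0\ge t_0+1$. By uniqueness and finite speed of propagation, $(v,v')(T_0)$ is $O(\varepsilon)$ in $H^{9/4}\times H^{5/4}$, and (i) holds for $\tau\le T_0$.

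As long as the solution exists, $f'$ is locally bounded in $H^{7/4}$. Therefore
\[
X(\tau)=\sup_\lambda\lambda^s\|P_\lambda f\|_{V^2([T_0,\tau])}
\]
is continuous, and $X(T_0)\lesssim\varepsilon$. Summing Proposition \ref{P:key} over dyadic $T$ gives $X\lesssim\varepsilon+X^p$ while $X\le1$. Thus $X\lesssim\varepsilon$. By \eqref{E:size}, the solution is global and (i) holds. The same summation shows that $f(\tau)$ converges in $H^1$ to some $A$. Then (ii) follows from \eqref{E:WKB}, \eqref{E:f} and dominated convergence.
\end{proof}

\subsection{Composition estimates}
Let $S\HH$ be the unit tangent bundle, with the measure $dy\,d\nu$, where $d\nu$ is the normalized measure on the sphere. Put $\Tr_r\phi(y,\nu)=\phi(\exp_y(r\nu))$. The following lemma is proved in the appendix.

\begin{lemma}\label{L:comp}
For dyadic $\lambda\ge2$ there is a real function $D_\lambda$ of $\Lambda$ such that $D_\lambda\gtrsim1$ on the range of $P_\lambda$ and $\|D_\lambda P_\mu\|\lesssim\min\{1,\mu/\lambda\}^2$. Moreover, every $w$ satisfying \eqref{E:size} obeys the following estimates.
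\begin{enumerate}
\item[(a)] For fixed $m>1$, all $n\in\mathbb Z$ and all $\lambda\ge1$,
\[
\|P_\lambda(|w|^me^{in\arg w})\|\lesssim M^{m-1}\eta\jb n^{\sigma_0}\lambda^{-\sigma_0}.
\]
\item[(b)] For odd $k$ and $0<r\le1$,
\[
\|\Tr_rg_k(w)-g_k(w)\|_{L^{2/\gamma}(S\HH)}\lesssim M^{p-1-\gamma}\eta^\gamma(|k|r)^{\sigma\gamma}.
\]
\item[(c)] If $w$ is real, then
\[
\|D_\lambda F(w)-F'(w)D_\lambda w\|_{L^{q'}}\lesssim M^{p-1-\gamma}\eta^{1+\gamma}\lambda^{-\sigma(1+\gamma)}.
\]
\end{enumerate}
\end{lemma}

We also need an elementary inequality. For $k\neq0$ and $|z|+|\zeta|\lesssim M$,
\begin{equation}\label{E:gk}
|g_k(z+\zeta)-g_k(z)|\lesssim M^{p-1-\gamma}\min\{|k\zeta|^\gamma,|k\zeta||z|^{\gamma-1}\}.
\end{equation}
If $|k\zeta|\le|z|/2$, this follows from the mean value theorem. Otherwise we estimate the two terms separately.

\section{Passage through the resonances}\label{S:res}

\begin{proposition}\label{P:res}
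Let $I\subset[T,2T]$. Suppose that $w\in C^1(I;L^2)$ satisfies \eqref{E:size} and
\begin{equation}\label{E:slow}
|w'+iw|\lesssim T^{-1/2}|w|+\psi,\qquad\sup_I\|\psi\|\lesssim\eta T^{-\sigma}.
\end{equation}
Then, for every continuous $a\in V^2(I)$ and uniformly in odd $k$,
\[
\big\|\bar E\big[g_k(w)\Re(Ea)\big]\big\|_\NN\lesssim M^{p-1}T^{\beta_d+5\delta}\|a\|_{V^2(I)}.
\]
\end{proposition}

The trivial bound has $T$ in place of $T^{\beta_d+5\delta}$. We may therefore assume that $T$ is large.

\subsection{Reduction to atoms}
Let $\|a\|_{V^2}=1$. Let $a^j$ be the step function obtained by freezing $a$ until it has moved by $2^{-j}$, and repeating. It has at most $4^j+1$ steps, and $\sup\|a-a^j\|\le2^{-j}$. Hence $a^0$ and $a^{j+1}-a^j$ are bounded multiples of atoms. We stop at $2^j\sim T$ and use the trivial bound for $a-a^j$.

Put $\tilde w=e^{i\tau}w$ and $g=M^{1-p}g_k(\tilde w)$, so that $|g|\lesssim1$. It now suffices to show, for atoms $a$ and $b$, that
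\begin{equation}\label{E:goal}
\Big|\int_Ie^{-ik\tau}\jb{gz_1,z_2}\,d\tau\Big|\lesssim T^{\beta_d+4\delta}\log T,
\end{equation}
where $z_1\in\{Ea,\overline{Ea}\}$ and $z_2=Eb$.

\subsection{Decomposition of the potential}
Extend $\tilde w$ outside $I$ so that it is constant in $\tau$ on each side. For $T^{1/2}\le\kappa\le T^{1-3\delta}$ put $h=|k|\kappa$. Let $g^\kappa$ be the convolution of $g$ with a bump function of width $T/h$ in $\tau$ and a radial bump function of radius $1/h$ in $y$, both of integral one. Then $V=g^\kappa$ satisfies
\begin{equation}\label{E:smooth}
|\partial_\tau^i\nabla^jV|\lesssim_{i,j}(h/T)^ih^j .
\end{equation}
We claim that $V=g-g^\kappa$ admits a splitting
\begin{equation}\label{E:split}
V=V_1+V_2,\qquad|V_1|\lesssim\frac{T^{1/2}}\kappa,\qquad
\sup_I\|V_2\|_{L^{2/\gamma}}\lesssim\Big(\frac\eta M\Big)^\gamma\kappa^{-\sigma\gamma}.
\end{equation}
The spatial convolution contributes to $V_2$, by Lemma \ref{L:comp}(b). For the convolution in time, let $|\ell|\le T/h\le T^{1/2}$. Gronwall's inequality and \eqref{E:slow} give
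\[
|\tilde w(\tau+\ell)-\tilde w(\tau)|\lesssim|\ell|T^{-1/2}|\tilde w(\tau)|+\psi_\ell,\qquad\|\psi_\ell\|\lesssim|\ell|\eta T^{-\sigma}.
\]
The right side of \eqref{E:gk} is subadditive in $|\zeta|$. Hence
\[
|g(\tau+\ell)-g(\tau)|\lesssim|k\ell|T^{-1/2}+M^{-\gamma}|k\psi_\ell|^\gamma .
\]
Since $|k\ell|\le T/\kappa$ and $T^{1-\sigma}/\kappa\le\kappa^{-\sigma}$, the claim follows.

Suppose that $V$ satisfies \eqref{E:split} and that $J\subset I$ has length $|J|\lesssim\kappa T^{3\delta}$. H\"older's inequality gives
\[
\int_J|\jb{V\zeta_1,\zeta_2}|\lesssim
\Big(\frac{|J|T^{1/2}}\kappa\|\zeta_2\|_{L^\infty L^2}
+|J|^\theta\Big(\frac\eta M\Big)^\gamma\kappa^{-\sigma\gamma}\|\zeta_2\|_{L^q_{\tau,y}}\Big)\|\zeta_1\|_{L^\infty L^2}.
\]
Note that $(\eta/M)^\gamma T^{d\gamma/2}=T^{\bar d\gamma/2}$. By \eqref{E:Str} and \eqref{E:num}, we obtain
\begin{equation}\label{E:short}
\int_J|\jb{Vz_1,z_2}|\,d\tau\lesssim T^{\beta_d+4\delta}
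\end{equation}
for all atoms $a,b$.

Let $\kappa$ run through $T^{1/2},2T^{1/2},\dots,\kappa_*$, where $\kappa_*\sim T^{1-3\delta}$, and write
\[
g=g^{T^{1/2}}+\sum_{\kappa<\kappa_*}(g^{2\kappa}-g^\kappa)+(g-g^{\kappa_*}).
\]
The last term is covered by \eqref{E:short} with $J=I$. Each of the other $O(\log T)$ terms satisfies both \eqref{E:smooth} and \eqref{E:split} for its value of $\kappa$. Fix such a term $V$. We shall show that it contributes $O(T^{\beta_d+4\delta})$ to \eqref{E:goal}.

\subsection{Spectral localization}
Let $H=hT^\delta$ and $\Pi_j=\mathbf 1_{[jH,(j+1)H)}(\Lambda)$. For $l\ge j+2$ and an operator $Y=\Pi_lY\Pi_j$,
\[
\|[L,Y]\|\ge(l^2-(j+1)^2)H^2\|Y\|\ge l(l-j-1)H^2\|Y\|.
\]
The $m$-fold commutator of $L$ with $V$ is a differential operator of order at most $m$. By \eqref{E:smooth}, its coefficients of order $i$ are $O(h^{2m-i})$. Its norm on the range of $\Pi_j$ is thus $O((hlH)^m)$. Iterating the above inequality $m$ times, we get
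\[
\|\Pi_lV\Pi_j\|\lesssim_m T^{-m\delta}(l-j-1)^{-m}.
\]
The case $j\ge l+2$ follows by taking adjoints. By Schur's test, the pairs with $|j-l|\ge2$ contribute $O(1)$ in total.

For the steps $a_i$, $b_i$ of the two atoms, put
\[
\mathsf a_j^2=\sum_i\|\Pi_ja_i\|^2,\qquad\mathsf b_l^2=\sum_i\|\Pi_lb_i\|^2 .
\]
Then $\sum_{|j-l|\le1}\mathsf a_j\mathsf b_l\le3$. It remains to prove that, for $|j-l|\le1$,
\begin{equation}\label{E:block}
\Big|\int_Ie^{-ik\tau}\jb{V\Pi_jz_1,\Pi_lz_2}\,d\tau\Big|\lesssim T^{\beta_d+4\delta}\mathsf a_j\mathsf b_l .
\end{equation}

\subsection{The resonant times}
Let
\[
\Phi(\tau)=\begin{cases}-k\tau&\text{if }z_1=Ea,\\-k\tau+2\Omega(\tau,jH)&\text{if }z_1=\overline{Ea}.\end{cases}
\]
The derivative $\Phi'$ is monotone. Suppose that $|\Phi'|\le|k|/10$ at some time. Then we are in the second case, and $0.9k\le2\omega\le1.1k$ with $\omega=\omega(\tau,jH)$. Since $k$ is odd and $\omega\ge1$, this forces $k\ge3$ and $\omega\ge1.35$. As $\partial_\tau\omega=-(\omega^2-1)/(\tau\omega)$, we conclude that
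\begin{equation}\label{E:cross}
|\Phi'|\le|k|/10\quad\Longrightarrow\quad|\Phi''|\gtrsim|k|/T .
\end{equation}
Let $J^*=\{\tau\in I:|\Phi'|\le HT^{\delta-1}\}$. We have $HT^{\delta-1}\le|k|T^{-\delta}\le|k|/10$. Hence $J^*$ is an interval of length $O(\kappa T^{2\delta})$. By \eqref{E:short}, applied to the atoms $\Pi_ja/\mathsf a_j$ and $\Pi_lb/\mathsf b_l$, its contribution satisfies \eqref{E:block}.

\subsection{The non-resonant times}
Split $I\setminus J^*$ into $O(\log T)$ intervals $\tilde J$, on each of which $\min\{1,|\Phi'|\}$ is comparable to a constant $\mu\le1$. By \eqref{E:cross}, $|\tilde J|\lesssim T\mu$. Let $J\subset\tilde J$ be an interval on which $a=a_i$ and $b=b_{i'}$ are constant. We claim that
\begin{equation}\label{E:nonres}
\Big|\int_Je^{-ik\tau}\jb{V\Pi_jz_1,\Pi_lz_2}\,d\tau\Big|
\lesssim\min\{|J|,\mu^{-1}\}\|\Pi_ja_i\|\|\Pi_lb_{i'}\|.
\end{equation}
The bound with $|J|$ is trivial. For the other one, normalize the two norms to be one. By \eqref{E:WKB}, we may replace $E$ by $\omega^{-1/2}e^{-i\Omega}$, at the cost of $O(1)$. Since $|\partial_\tau^m\partial_\xi\omega|\lesssim T^{-m-1}$ and $V$ satisfies \eqref{E:smooth}, the integrand then has the form $e^{i\Phi}\mathcal A$ with
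\[
|\partial_\tau^m\mathcal A|\lesssim(H/T)^m .
\]
Outside $J^*$ we have $|k|/|\Phi'|\le T/\kappa\le H$. Consequently, for $m\ge1$,
\[
|\partial_\tau^{m+1}\Phi|\lesssim(|k|+|\Phi'|)T^{-m}\lesssim|\Phi'|(H/T)^m .
\]
Each integration by parts therefore gains a factor $H/(T|\Phi'|)\le T^{-\delta}$, and the boundary terms are $O(\mu^{-1})$. This proves \eqref{E:nonres}.

Now use $\min\{|J|,\mu^{-1}\}\le(|J|/\mu)^{1/2}$ and the Cauchy--Schwarz inequality over the pairs $(i,i')$. The contribution of $\tilde J$ is at most
\[
C(|\tilde J|/\mu)^{1/2}\mathsf a_j\mathsf b_l\lesssim T^{1/2}\mathsf a_j\mathsf b_l .
\]
Since $\beta_d\ge1/2$, we obtain \eqref{E:block}. Proposition \ref{P:res} is proved.\qed

\section{Proof of Proposition \ref{P:key}}\label{S:key}

By \eqref{E:f}, \eqref{E:N2} and the choice of $\delta$, it is enough to show that
\begin{equation}\label{E:target}
\|P_\lambda\bar EF(v)\|_\NN\lesssim M^{p-1}\eta T^{\beta_d+7\delta}\lambda^{-s}.
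\end{equation}

\subsection{The slow part of the solution}\label{SS:slow}
Put $v_1=P_{\le T}v$, $v_2=v-v_1$ and $w=v_1+iv_1'$. Then $\|v_2\|+\|v_2'\|\lesssim\eta T^{-s}$. The function $w$ solves \eqref{E:w} with
\[
\varphi_1=-\tau^{-2}Lv_1+\tau^{-\alpha}Z,\qquad Z=P_{\le T}(F(v)-F(v_1))-P_{>T}F(v_1).
\]
By \eqref{E:Four} and Lemma \ref{L:comp}(a), and since $\sigma_0<p$,
\begin{equation}\label{E:Z}
\|Z\|\lesssim M^{p-1}\eta T^{-\sigma_0},\qquad\|\tau^{-2}Lv_1\|\lesssim\eta T^{-s},\qquad\|\varphi_1\|\lesssim\eta T^{-\sigma}.
\end{equation}
Also $\tau^{-\alpha}F(\Re w)\lesssim T^{-\beta}|w|$. Hence \eqref{E:slow} holds. Summing Proposition \ref{P:res} with the coefficients $\tilde c_k$, we get
\begin{equation}\label{E:lin}
\big\|\bar E[F'(v_1)\Re(Ea)]\big\|_\NN\lesssim M^{p-1}T^{\beta_d+5\delta}\|a\|_{V^2}.
\end{equation}
Furthermore, \eqref{E:N3} and \eqref{E:num} show that a remainder $\mathcal R$ is acceptable in \eqref{E:target} whenever
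\begin{equation}\label{E:rem}
\sup_I\|\mathcal R\|_{L^{q'}}\lesssim M^{p-1-\gamma}\eta^{1+\gamma}T^{2\delta-\sigma\gamma}\lambda^{-s}.
\end{equation}

\subsection{High frequencies}
Let $\lambda>T$. Since $D_\lambda^{-1}P_\lambda$ is bounded and commutes with $E$, we may replace $F(v)$ by $D_\lambda F(v)$. Write
\[
D_\lambda F(v)=F'(v_1)D_\lambda v+(F'(v)-F'(v_1))D_\lambda v+(D_\lambda F(v)-F'(v)D_\lambda v).
\]
We have $D_\lambda v=\Re(ED_\lambda f)$ and
\[
\|D_\lambda f\|_{V^2}\lesssim\eta\sum_\mu\min\{1,\mu/\lambda\}^2\mu^{-s}\lesssim\eta\lambda^{-s}.
\]
So \eqref{E:lin} handles the first term. The second is $O(M^{p-1-\gamma}|v_2|^\gamma|D_\lambda v|)$ and satisfies \eqref{E:rem} by H\"older's inequality. The third satisfies \eqref{E:rem} by Lemma \ref{L:comp}(c), because
\[
\lambda^{-\sigma(1+\gamma)}=\lambda^{2\delta-\sigma\gamma}\lambda^{-s}\le T^{2\delta-\sigma\gamma}\lambda^{-s}.
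\]

\subsection{Low frequencies}
Let $\lambda\le T$. Then
\[
F(v)=F(v_1)+F'(v_1)v_2+O(M^{p-1-\gamma}|v_2|^{1+\gamma}).
\]
Since $\|P_{>T}f\|_{V^2}\lesssim\eta T^{-s}$, the last two terms are covered by \eqref{E:lin} and \eqref{E:rem}. For $F(v_1)$ we use the expansion \eqref{E:Four}.

On the range of $P_\lambda$ we have $1\le\omega\le\sqrt2$. Hence $|\omega-n|\gtrsim\jb n$ for all even $n$. Put
\[
m_n=\frac{\bar EP_\lambda}{i(\omega-n)} .
\]
By \eqref{E:WKB}, $m_n'-inm_n=(\bar E+O(T^{-1}))P_\lambda$. Together with \eqref{E:Gn}, this gives
\begin{equation}\label{E:ibp}
P_\lambda\bar EF(v_1)=B'-N_1+N_2+N_3,
\end{equation}
where $\|N_3\|\lesssim T^{-1}\sum_n|c_n|\|P_\lambda G_n(w)\|$ and
\begin{align*}
B&=\sum_nc_nm_nG_n(w),\\
N_1&=\tau^{-\alpha}\sum_nc_nm_n\big[\dot G_n(w)(F(v_1)+Z)\big],\\
N_2&=\tau^{-2}\sum_nc_nm_n\big[\dot G_n(w)Lv_1\big].
\end{align*}
Put $Y=M^{p-1}\eta\lambda^{-\sigma_0}$. Lemma \ref{L:comp}(a) gives
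\[
\|B\|+\|P_\lambda F(v_1)\|+T\|N_3\|\lesssim Y .
\]
In $N_1$ we expand $F(v_1)$ once more and use $g_{n\pm1}G_j=|w|^{2p-1}e^{i(n+j\pm1)\vartheta}$. The factor $\jb n$ in \eqref{E:Gdot} is cancelled by $m_n$. Since $\sum_{n,j}|c_nc_j|\jb{n+j}^{\sigma_0}<\infty$, Lemma \ref{L:comp}(a) and \eqref{E:Z} yield
\[
\|N_1\|\lesssim T^{-\alpha}M^{p-1}Y\le T^{-1/2}Y,\qquad\|N_2\|\lesssim Y .
\]
In particular, $\|B'\|\lesssim Y$ by \eqref{E:ibp}. Now \eqref{E:N1} and \eqref{E:num} give
\[
\|B'\|_\NN+\|N_1\|_\NN+\|N_3\|_\NN\lesssim T^{1/2}Y\le M^{p-1}\eta T^{\beta_d+2\delta}\lambda^{-s}.
\]

Finally, $\dot G_n$ is a combination of $g_{n\pm1}$, and $n\pm1$ is odd. We apply Proposition \ref{P:res} with $a=LP_{\le T}f$, for which $\|a\|_{V^2}\lesssim\eta T^{2-s}$. We then apply \eqref{E:N2} to the multiplier $\tau^{-2}(\omega-n)^{-1}P_\lambda$. The result is
\[
\|N_2\|_\NN\lesssim\sum_n|c_n|\,M^{p-1}\eta T^{\beta_d+5\delta}T^{-s}.
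\]
As $\lambda\le T$, this proves \eqref{E:target}.\qed

\section{Proof of the main results}\label{S:end}

\subsection{The energy of the asymptotic state}
Let $W(u)=|u|^pu/(p+1)$. The energy
\[
\mathcal E(u)=\int_{\R^d}\Big\{\tfrac12(|\partial_tu|^2+|\nabla_xu|^2+u^2)-W(u)\Big\}dx
\]
is conserved. The next lemma shows that no energy is lost near the light cone.

\begin{lemma}\label{L:energy}
Let $d\ge1$ and $p>1$. Let $u$ be a global solution that satisfies \textup{(ii)}. Assume that $\sup_\tau\|v\|_{H^1}<\infty$ and $|u|\lesssim\tau^{-c}$ for some $c>0$. Then
\[
\lim_{t\to\infty}\|(u,\partial_tu)(t)\|_{H^1(\R^d)\times L^2(\R^d)}^2=2\mathcal E(u)=\int_\HH y_0|A|^2dy .
\]
\end{lemma}

\begin{proof}
Since $t\le\tau^2$ on the support, $u(t)\to0$ uniformly. This gives the first equality. Put
\[
\mathsf e=\tfrac12(v'^2+v^2+\tau^{-2}|\nabla v|^2)-\tau^{-\alpha}W(v).
\]
For large $\tau$ this is comparable to its quadratic part. By \eqref{E:v},
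\[
\partial_\tau\mathsf e=\tau^{-2}\operatorname{div}(v'\nabla v)-\tau^{-3}|\nabla v|^2+\tfrac{d(d-2)}{4\tau^2}vv'+\alpha\tau^{-\alpha-1}W(v).
\]
Let $\mathcal Y=\int y_0^{3/2}\mathsf e\,dy$. Using $|\nabla y_0|\le y_0\le\tau$ and the bound on $\|\nabla v\|$, we find
\[
\mathcal Y'\le C\tau^{-5/4}\mathcal Y^{1/2}+C(\tau^{-2}+\tau^{-1-c(p-1)})\mathcal Y .
\]
Thus $\mathcal Y$ is bounded. Together with (ii), this implies
\[
\int y_0(v^2+v'^2)\,dy\to\int y_0|A|^2dy .
\]
By the support condition, $\mathcal E(u)$ equals the energy flux through a hyperboloid:
\[
\mathcal E(u)=\tau^d\!\int_\HH\Big\{y_0\Big(\frac{u_\tau^2+\tau^{-2}|\nabla u|^2+u^2}2-W(u)\Big)-\frac{u_\tau\nabla y_0\cdot\nabla u}\tau\Big\}dy .
\]
Here $\int y_0\tau^{-2}|\nabla v|^2\le\tau^{-1}\|\nabla v\|^2\to0$. Letting $\tau\to\infty$ gives the second equality.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} (iii)}
We first show that
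\begin{equation}\label{E:max}
\Big\|\sup_{T\le\tau\le2T}|v-\Re(e^{-i\tau}A)|\Big\|\to0\qquad(T\to\infty).
\end{equation}
Use the notation of Section \ref{SS:slow}, and put $a=e^{i\tau}(w-i\tau^{-\alpha}Q(w))$. By \eqref{E:NF} and \eqref{E:Z},
\[
\|a'\|\lesssim T^{-\sigma}+T^{-2\beta}+T^{-1-\beta}=o(T^{-1}).
\]
Moreover, $|a-e^{i\tau}w|\lesssim T^{-\beta}|w|$, and $a(T)\to A$ by (ii). Hence \eqref{E:max} holds with $v_1=\Re w$ in place of $v$. For the remaining part,
\[
\Big\|\sup_\tau|v_2|\Big\|^2\le\|v_2(T)\|^2+2\int_T^{2T}\|v_2\|\|v_2'\|\,d\tau\lesssim T^{1-2s}.
\]
This proves \eqref{E:max}.

Let $u_+=\Re U[A]$. By Plancherel's theorem and Lemma \ref{L:energy},
\[
\|(u_+,\partial_tu_+)(t)\|^2_{H^1\times L^2}=\int_\HH y_0|A|^2dy<\infty .
\]
On a slice of constant $t$ we have $dx=\tau^dy_0^{-1}dy$. Stationary phase and density give
\[
u_+(t)-\mathbf 1_{|x|<t}\,\tau^{-d/2}\Re(e^{-i\tau}A)\to0\quad\text{in }L^2(\R^d).
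\]
With \eqref{E:max}, this shows that $z=u-u_+$ tends to zero in $L^2(|x|\le ct)$ for each $c<1$.

Let $\psi$ be a real free wave whose data have Fourier transforms in $C_c^\infty$. For some $c<1$, both $\psi$ and $\partial_t\psi$ tend to zero in $L^2(|x|\ge ct)$. Therefore $\int z\psi\,dx$ and $\int z\,\partial_t\psi\,dx$ tend to zero. The second time derivative of $\int z\psi\,dx$ is bounded, so its first derivative also tends to zero. We conclude that
\[
\int_{\R^d}(\partial_tz\,\psi-z\,\partial_t\psi)\,dx\to0 .
\]
This means that $(u,\partial_tu)(t)$, pulled back by the free flow, converges weakly in $H^1\times L^2$ to the data of $u_+$. The norms converge by Lemma \ref{L:energy}. Hence the convergence is strong.\qed

\subsection{Proof of Theorem \ref{T:non}}
Now $p\le2$ and $0<\alpha\le1/2$. Let $S$ be the convolution on $\HH$ with a nonnegative radial bump function of radius $1/T$ and integral one. It commutes with $L$, and
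\[
\|(1-S)\phi\|\lesssim T^{-1}\|\phi\|_{H^1},\qquad\|LS\phi\|\lesssim T\|\phi\|_{H^1}.
\]
On $[T,2T]$ the function $w=S(v+iv')$ solves \eqref{E:w} with
\[
\varphi_1=-\tau^{-2}LSv+\tau^{-\alpha}(SF(v)-F(Sv)).
\]
Fix $\phi\in C_c^\infty(\HH)$. Since $v$ and $F(v)$ are bounded in $H^1\cap L^\infty$, we have $\|\varphi_1\|\lesssim T^{-1}$ and $|\jb{\varphi_1,\phi}|\lesssim T^{-1-\alpha}$. Since $p\le2$, the functions $Q(w)$ and $\dot Q(w)$ are bounded in $L^1_{\rm loc}$ and $L^2_{\rm loc}$, respectively. Pair \eqref{E:NF} with $\phi$ and integrate over $[T,2T]$. By (ii), the left side tends to zero. Hence
\begin{equation}\label{E:zero}
\int_T^{2T}\tau^{-2\alpha}\jb{e^{i\tau}\dot Q(w)F(\Re w),\phi}\,d\tau\to0 .
\end{equation}

By (ii), $\sup_{[T,2T]}\|w-e^{-i\tau}A\|\to0$, and $A\in L^\infty$ because $v$ is bounded. The function $\dot Q(w)F(\Re w)$ is $O(|w|^{p-1})$, so it is uniformly integrable on the support of $\phi$. We may thus replace $w$ by $e^{-i\tau}A$ in the inner product, with an error $o(1)$. By Lemma \ref{L:K}, the integral in \eqref{E:zero} equals
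\[
\big(-K_p\jb{|A|^{2p-2}A,\phi}+o(1)\big)\int_T^{2T}\tau^{-2\alpha}d\tau .
\]
The last factor is at least $\log2$. Since $K_p>0$ and $\phi$ is arbitrary, $A=0$. Lemma \ref{L:energy} then gives $\mathcal E(u)=0$. For large $t$ the solution is uniformly small, so $(u,\partial_tu)(t)=0$. By uniqueness, $u\equiv0$.\qed

\appendix
\section{Differences along geodesics}

We prove Lemma \ref{L:comp}. The geodesic flow preserves the measure on $S\HH$. Consequently,
\begin{equation}\label{E:geo}
\|\partial_r^j\Tr_r\phi\|_{L^2(S\HH)}\lesssim\|\phi\|_{H^j},\qquad j=0,1,2,3 .
\end{equation}

\subsection{The operator $D_\lambda$}
The spherical mean $\int\Tr_r\phi\,d\nu$ is a real function of $\Lambda$ applied to $\phi$. Let $(a_{-2},\dots,a_2)=(1,-4,6,-4,1)$. For $r=r_0/\lambda$, with a small constant $r_0$, define
\[
D_\lambda\phi=\int\sum_{|j|\le2}a_j\Tr_{jr}\phi\,d\nu .
\]
By invariance of the measure,
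\begin{equation}\label{E:D}
\jb{D_\lambda\phi,\phi}=\|(\Tr_r-2+\Tr_{-r})\phi\|^2_{L^2(S\HH)} .
\end{equation}
The upper bound for $D_\lambda P_\mu$ follows from \eqref{E:geo}. If $\phi=P_\lambda\phi$ and $\lambda\ge2$, then $\|\Delta_\HH\phi\|\gtrsim\lambda^2\|\phi\|$. Taylor's formula gives
\[
\int(\Tr_r-2+\Tr_{-r})\phi\,d\nu=\frac{r^2}d\Delta_\HH\phi+O_{L^2}(r_0^3\|\phi\|).
\]
For small $r_0$, \eqref{E:D} therefore yields $D_\lambda\gtrsim1$ on the range of $P_\lambda$.

\subsection{A majorant for the differences}
For $0<r\le1$ put $\zeta=\Tr_rw-w$ and $\epsilon_j=\Tr_{jr}w-w-j\zeta$. Define
\[
\rho=\min\{|\zeta|,|\zeta|^\sigma|w|^{1-\sigma}\}+\sum_{|j|\le2}|\epsilon_j| .
\]
Here and below, a quotient is taken to be zero where its numerator vanishes.

\begin{lemma}\label{L:rho}
We have $\|\rho\|_{L^2(S\HH)}\lesssim r^\sigma\|w\|_{H^{s_1}}$.
\end{lemma}

\begin{proof}
We first show that every real $\phi\in H^{s_1}(0,1)$ satisfies
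\begin{equation}\label{E:1d}
\int_0^1|\phi'|^{2\sigma}|\phi|^{2-2\sigma}\lesssim\|\phi\|_{H^{s_1}(0,1)}^2 .
\end{equation}
Note that $\phi\in C^1$. Let $J$ be a component of $\{\phi'\ne0\}$, and let $m_J=\sup_J|\phi'|$. On $J$ the function $\phi$ is monotone, and $|\phi(J)|\le m_J$. Since $1<\sigma<3/2$,
\[
\int_J|\phi'|^{2\sigma}|\phi|^{2-2\sigma}\le m_J^{2\sigma-1}\int_{\phi(J)}|z|^{2-2\sigma}dz\lesssim m_J^2 .
\]
If $J=(0,1)$, we use the Sobolev embedding. Otherwise $\phi'$ vanishes at an end point of $J$, and Morrey's inequality gives
\[
m_J^2\lesssim\iint_{J\times J}\frac{|\phi'(x_1)-\phi'(x_2)|^2}{|x_1-x_2|^{2s_1-1}}\,dx_1dx_2 .
\]
Summing over $J$ proves \eqref{E:1d}.

Let $Xw=\partial_r\Tr_rw|_{r=0}$. By interpolation in \eqref{E:geo}, the map $w\mapsto\Tr_{\cdot}w$ is bounded from $H^{s_1}$ to $L^2(S\HH;H^{s_1}(0,1))$. Apply \eqref{E:1d} to $\Re w$ and $\Im w$ along each geodesic segment and integrate over $S\HH$. We get
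\[
\big\||Xw|^\sigma|w|^{1-\sigma}\big\|_{L^2(S\HH)}\lesssim\|w\|_{H^{s_1}} .
\]
Again by interpolation, $\zeta-rXw$ and $\epsilon_j$ are $O(r^\sigma\|w\|_{H^\sigma})$ in $L^2(S\HH)$. The lemma now follows from
\[
\min\{|\zeta|,|\zeta|^\sigma|w|^{1-\sigma}\}\lesssim|\zeta-rXw|+r^\sigma|Xw|^\sigma|w|^{1-\sigma}.\qedhere
\]
\end{proof}

\subsection{Proof of (a), (b) and (c)}
For (a), let $G(z)=|z|^me^{in\arg z}$. On $|z|\lesssim M$ its Lipschitz constant is $O(\jb nM^{m-1})$. If $\jb n|\zeta|\le|w|/2$, then
\[
|G(w+\zeta)-2G(w)+G(w-\zeta)|\lesssim M^{m-1}\jb n^2|\zeta|^2|w|^{-1}.
\]
In the opposite case we use the Lipschitz bound. In both cases,
\[
|(\Tr_r-2+\Tr_{-r})G(w)|\lesssim M^{m-1}\jb n^\sigma\rho .
\]
For $\lambda\ge2$, \eqref{E:D} and Lemma \ref{L:rho} give $\|P_\lambda G(w)\|\lesssim M^{m-1}\eta(\jb n/\lambda)^\sigma$. Combining this with the trivial bound $M^{m-1}\eta$ proves (a).

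Since $\gamma\le\sigma\gamma\le1$, inequality \eqref{E:gk} implies
\[
|\Tr_rg_k(w)-g_k(w)|\lesssim M^{p-1-\gamma}(|k|^\sigma\rho)^\gamma .
\]
So (b) follows from Lemma \ref{L:rho}.

For (c), note that $\sum a_j=\sum ja_j=0$. Hence $D_\lambda F(w)-F'(w)D_\lambda w$ is the average over $\nu$ of
\begin{align*}
&\sum_ja_jF(w+j\zeta)+\sum_ja_j\big(F'(w+j\zeta)-F'(w)\big)\epsilon_j\\
&\qquad+\sum_ja_j\big(F(w+j\zeta+\epsilon_j)-F(w+j\zeta)-F'(w+j\zeta)\epsilon_j\big).
\end{align*}
The first sum is a fourth difference. Distinguishing whether or not $|\zeta|\le|w|/4$, we bound it by
\[
CM^{p-1-\gamma}\min\{|\zeta|^{1+\gamma},|\zeta|^4|w|^{\gamma-3}\}\lesssim M^{p-1-\gamma}\rho^{1+\gamma}.
\]
The second sum obeys the same bound by \eqref{E:gk}, because $F'=pg_1$ on the real axis. So does the third, by the H\"older continuity of $F'$. Since $(1+\gamma)q'=2$, Lemma \ref{L:rho} gives (c).\qed

\end{document}
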